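\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bF}{\mathbf F}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Dims}{\operatorname{Dims}}
\newcommand{\lDims}{\underline{\operatorname{Dims}}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Dimension sets and disjointness]{Dimension sets and disjointness of measure preserving systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
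We prove that measure preserving systems whose entropy dimension sets do not meet are disjoint. Dou, Huang and Park obtained this when one set lies entirely above the other. Our theorem needs no ergodicity, holds for countably many systems at once, and applies to both upper and lower dimension. We show that it is the best possible criterion in terms of either dimension set, and we determine all such sets. The upper ones are the subsets of $[0,1]$ closed under increasing limits, and the lower ones are the analytic subsets with a largest element. All are realized by mixing systems of entropy zero. We also construct uniform systems of every unbounded subadditive growth rate, and two disjoint weakly mixing processes with the same entropy generating sequences.
\end{abstract}

\maketitle

\section{Introduction}

By Pinsker's theorem, a K-system is disjoint from every system of entropy zero. To find results of this kind inside the class of entropy zero one needs finer invariants. Among these are the sequence entropy of Kushnirenko \cite{Ku}, the slow entropy of Katok and Thouvenot \cite{KT}, the scaling entropy of Vershik (see \cite{VVZ}) and the entropy dimension of Ferenczi and Park \cite{FP}.

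Dou, Huang and Park \cite{DHP} defined upper and lower entropy dimensions by the size of the sequences along which a partition generates entropy. They attached to a system $X$ its dimension set $\Dims(X)\subset[0,1]$, which consists of the upper dimensions of its nontrivial factors. Their disjointness theorem \cite[Theorem 3.6]{DHP} says that an invertible system $X$ is disjoint from an ergodic system $Y$ if every element of $\Dims(X)$ exceeds every element of $\Dims(Y)$. They showed that the dimension set of an invertible ergodic system is closed under increasing limits. By cutting and stacking they also built, for each $\tau\in(0,1)$, a system with dimension set $\{\tau\}$ \cite[Theorem 5.7]{DHP}. Such a system is said to have uniform dimension $\tau$, or to be $\tau$-u.d.

Ryzhikov and Thouvenot \cite{RT} later proved a Pinsker theorem for the entropy along an arbitrary sequence of finite sets. In both theorems, one system belongs to a class closed under joinings and factors, and the other has no nontrivial factor in that class. Interlaced dimension sets, such as $\{\frac14,\frac34\}$ and $\{\frac12,1\}$, do not directly provide such a class. Nor do the lower dimensions, since a product may have larger lower dimension than both of its components.

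Write $\lDims(X)$ for the set of lower dimensions of the nontrivial factors of $X$. We prove the following.

\begin{enumerate}
\item If $\Dims(X)\cap\Dims(Y)=\emptyset$, or if $\lDims(X)\cap\lDims(Y)=\emptyset$, then $X$ and $Y$ are disjoint. A countable family in which every pair satisfies one of these conditions has only the product joining (Theorem \ref{thm-dis}).
\item A nonempty subset of $[0,1]$ has the form $\Dims(X)$ if and only if it is closed under increasing limits. It has the form $\lDims(X)$ if and only if it is analytic and has a largest element. In both cases $X$ can be chosen of entropy zero and mixing of all orders (Theorem \ref{thm-sets}).
\item Any two upper dimension sets which meet are realized by a pair of systems which are not disjoint, and the same holds for lower dimension sets (Corollary \ref{cor-sharp}). So neither criterion in (1) can be improved.
\end{enumerate}

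The paper is arranged as follows. In section 2 we introduce a measure class $\rho_X$ on $[0,1]$, the dimension measure, which determines $\Dims(X)$. In section 3 we show that systems with a nontrivial joining have nontrivial partitions with exactly the same entropy generating sequences, and that their dimension measures are not mutually singular. This gives (1). In section 4 we construct Gaussian systems in which all nontrivial partitions have one prescribed growth rate, up to constant factors. In section 5 we realize every dimension measure and prove (2) and (3). It is then natural to ask whether, for weakly mixing systems, having the same entropy generating sequences forces a nontrivial joining. In section 6 we show that it does not.

Several of our tools come from earlier work. The use of infinite relatively independent self-joinings is from \cite{GTW,LPT}, and Lemma \ref{lem-prod}(1) is a case of a known principle for classes closed under joinings and factors (see \cite{dlR}). Lemma \ref{lem-prod}(2) is the analogue of the product formula for Pinsker algebras in \cite{GTW}. Zatitskiy \cite{Z} realized every increasing subadditive sequence as the scaling entropy of a system; the point of Theorem \ref{thm-unif} is to control all nontrivial factors as well. Poisson and Gaussian systems with completely positive entropy along suitable progressions appear in \cite{RT,R}.

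\section{Entropy dimension and the dimension measure}

A measure-theoretical dynamical system (MDS) $X=(X,\mathcal B,\mu,T)$ is a measure preserving map of a standard probability space. Sets are taken modulo null sets, and $A$ is \emph{nontrivial} if $0<\mu(A)<1$. Put $\alpha_A=\{A,X\setminus A\}$. For a finite partition $\alpha$ and a finite set $F\subset\Z_+$, put $\alpha^F=\bigvee_{n\in F}T^{-n}\alpha$.

We recall the definitions of \cite{DHP}. For $S=\{s_1<s_2<\cdots\}\subset\N$, let $\overline D(S)$ and $\underline D(S)$ be the upper and lower limits of $\log|S\cap[1,n]|/\log n$. The sequence $S$ is \emph{entropy generating} for $\alpha$ if the lower limit of $\frac1nH(\alpha^{\{s_1,\dots,s_n\}})$ is positive. It is a \emph{positive entropy sequence} if the upper limit is positive. The entropy dimensions $\overline D(\alpha)$ and $\underline D(\alpha)$ are the suprema of $\overline D(S)$ and $\underline D(S)$ over all entropy generating sequences, with $\sup\emptyset=0$. By \cite[Proposition 2.4]{DHP},
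\begin{equation}\label{eq-dhp}
\overline D(\alpha)=\sup\{\underline D(S): S\text{ is a positive entropy sequence of }\alpha\}.
\end{equation}
The dimensions of a system are the suprema over its finite partitions. We apply these notions to a set $A$ through $\alpha_A$, and put
$$\Dims(X)=\{\overline D(A):A\text{ nontrivial}\},\quad
\lDims(X)=\{\underline D(A):A\text{ nontrivial}\}.$$

A \emph{scheme} is a sequence $\bF=(F_k)$ of finite subsets of $\Z_+$ with $|F_k|\to\infty$. A set $A$ is \emph{$\bF$-null} if $H(\alpha_A^{F_k})=o(|F_k|)$, and then $\bF$ is a \emph{null scheme} of $A$. The initial segments of a sequence $S$ form a scheme. The sequence has positive entropy for $A$ if and only if this scheme is not null, and it is entropy generating if and only if no subsequence of this scheme is null. So the null schemes of $A$ determine its entropy generating sequences and both of its dimensions.

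Let $\mathcal Y$ be an invariant sub-$\sigma$-algebra. The quantity $H(\alpha^F|\mathcal Y)$ is subadditive in $\alpha$, and
\begin{equation}\label{eq-lip}
|H(\alpha^F|\mathcal Y)-H(\beta^F|\mathcal Y)|\le|F|\big(H(\alpha|\beta)+H(\beta|\alpha)\big).
\end{equation}
Hence the sets $A$ with $H(\alpha_A^{F_k}|\mathcal Y)=o(|F_k|)$ form an invariant $\sigma$-algebra $P_{\bF}(X|\mathcal Y)$. When $\mathcal Y$ is trivial we write $P_{\bF}(X)$. Clearly $P_{\bF}(X|\mathcal Y)$ contains $P_{\bF}(X)$ and $\mathcal Y$.

For a family $\fF$ of schemes let $P_{\fF}(X)=\bigcap_{\bF\in\fF}P_{\bF}(X)$, and let $\E_{\fF}$ be the conditional expectation onto this $\sigma$-algebra. By \eqref{eq-dhp}, for each $t\in[0,1]$,
$$P^t(X):=\{A:\overline D(A)\le t\}$$
equals $P_{\fF}(X)$ for the family of schemes given by the sequences with $\underline D(S)>t$. This family does not depend on $X$.

\begin{remark}
Since $H(\alpha^F)\ge|F|h_\mu(T,\alpha)$, a set of positive entropy has no null schemes. A system and its natural extension have the same entropy and the same Pinsker algebra. So the same collections of null schemes occur in both, and they have the same dimension sets. Joinings lift to natural extensions. We may and do assume from now on that all systems are invertible. Ergodicity is not assumed.
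\end{remark}

\begin{lemma}\label{lem-rep}
Every nontrivial invariant $\sigma$-algebra $\mathcal A$ contains a nontrivial set $A$ such that, for every scheme $\bF$, $A$ is $\bF$-null if and only if $\mathcal A\subset P_{\bF}(X)$.
\end{lemma}

\begin{proof}
Passing to a factor, assume $\mathcal A=\mathcal B$. If the entropy is positive, take $A$ of positive entropy. Suppose that it is zero. A set with $T^{-p}A=A$ is null for all schemes, and hence so is every measurable set of periodic points. If almost all points are periodic, any nontrivial $A$ will do. Otherwise we use the non-ergodic Krieger theorem \cite[Theorem 1.2]{AS}, by which an aperiodic MDS of entropy zero has a two-set generator. Take for $A$ an atom of such a generator of the aperiodic part.
\end{proof}

We call such an $A$ a \emph{representative} of $\mathcal A$. Every sequence which is entropy generating for some finite partition in $\mathcal A$ is entropy generating for $A$. So $A$ has the same upper and lower dimensions as the factor $\mathcal A$. Conversely, a nontrivial set represents the factor which it generates. Thus our definitions of the dimension sets agree with those in the introduction.

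\begin{lemma}\label{lem-prod}
Let $\fF$ be a family of schemes.
\begin{enumerate}
\item If $Y$ is a factor of $X$ and $f\in L^2(Y)$, then $\E_{\fF}f$ is the same whether computed in $X$ or in $Y$.
\item For any two MDS's, $P_{\fF}(X\times Y)=P_{\fF}(X)\otimes P_{\fF}(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ be bounded and $P_{\fF}(X)$-measurable. Let $Z$ be the relatively independent joining of countably many copies of $X$ over $Y$. Each $f(x_i)$ is $P_{\fF}(Z)$-measurable, and $\frac1n\sum_{i\le n}f(x_i)\to\E(f|Y)(x_1)$ in $L^2$. Whether a set is $\bF$-null does not change under lifting to an extension. So $\E(f|Y)$ is $P_{\fF}(X)$-measurable. The orthogonal projection $\E(\cdot|Y)$ therefore preserves the range of $\E_{\fF}$, and the two projections commute. Their product is the projection onto $L^2(Y)\cap L^2(P_{\fF}(X))=L^2(P_{\fF}(Y))$.

(2) The inclusion $\supset$ is clear. Let $f$ be bounded and $P_{\fF}(X\times Y)$-measurable, let $g$ be a bounded function on $(Y,\nu)$, and let $\bF\in\fF$. Consider the direct product $Z=X\times Y^{\N}$, and let $\mathcal Y$ be the $\sigma$-algebra of $Y^{\N}$. Each $f(x,y_i)g(y_i)$ is $P_{\bF}(Z|\mathcal Y)$-measurable. Hence so is
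$$\psi(x)=\int f(x,y)g(y)\,d\nu(y)=\lim_n\frac1n\sum_{i\le n}f(x,y_i)g(y_i).$$
Since $X$ is independent of $\mathcal Y$, we have $H(\alpha^F|\mathcal Y)=H(\alpha^F)$ for partitions of $X$. So $\psi$ is $P_{\bF}(X)$-measurable, for every $\bF\in\fF$. Letting $g$ run through an orthonormal basis, we get $f\in L^2(P_{\fF}(X))\otimes L^2(Y)$. By symmetry $f\in L^2(X)\otimes L^2(P_{\fF}(Y))$, and (2) follows.
\end{proof}

Let $L^2_0(X)$ be the space of functions of mean zero. The $\sigma$-algebras $P^t(X)$ increase with $t$, and they satisfy $P^t=\bigcap_{s>t}P^s$ for $t<1$ and $P^1=\mathcal B$. So there is a unique projection-valued Borel measure $\Pi_X$ on $[0,1]$, acting on $L^2_0(X)$, with $\Pi_X([0,t])=\E(\cdot|P^t(X))$. Put $\rho_f(E)=\|\Pi_X(E)f\|^2$.

\begin{definition}
The \emph{dimension measure} of $X$ is $\rho_X=\sum_n2^{-n}\rho_{f_n}$, where $(f_n)$ is an orthonormal basis of $L_0^2(X)$. We consider it up to equivalence of measures, denoted by $\sim$.
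\end{definition}

Since $\rho_X(E)=0$ exactly when $\Pi_X(E)=0$, this is an isomorphism invariant. For a finite measure $\rho$ on $[0,1]$ let
$$\supp^-\rho=\{t:\rho((s,t])>0\text{ for all real }s<t\}.$$
This set is closed under increasing limits. Its complement is a union of $\rho$-null intervals $(s,t]$. The union of their interiors is open and null, and omits only countably many of their right endpoints. Hence $\supp^-\rho$ is a Borel set of full measure.

\begin{proposition}\label{prop-nec}
Let $X$ be a nontrivial MDS. Then $\Dims(X)=\supp^-\rho_X$. The set $\lDims(X)$ is analytic and has a largest element.
\end{proposition}

\begin{proof}
Let $P^s$ be trivial for $s<0$. Then $t\in\supp^-\rho_X$ means that $P^t\ne P^s$ for all $s<t$. This holds if some nontrivial set has upper dimension $t$. Conversely, if it holds, a representative of $P^t$ has upper dimension $t$.

By \eqref{eq-lip}, the sets for which a given sequence is entropy generating form an open subset of the measure algebra. So $A\mapsto\underline D(A)$ is lower semicontinuous on the Polish space of nontrivial sets, and its range is analytic. Its maximum is attained at a representative of $\mathcal B$.
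\end{proof}

\section{Factors and joinings}

A \emph{joining} of a finite or countable family of MDS's $X_i$ is an invariant measure on $\prod_iX_i$ with the given marginals. Two systems are \emph{disjoint} if the product measure is their only joining.

\begin{theorem}\label{thm-join}
Let $\lambda$ be a joining of the systems $X_i$ which is not the product measure. Let $J$ be a minimal finite set of indices whose coordinates are not independent, so that $|J|\ge2$. Then:
\begin{enumerate}
\item There are nontrivial sets $A_j\subset X_j$, $j\in J$, which all have the same null schemes. In particular they have the same entropy generating sequences, the same upper dimension and the same lower dimension.
\item No two of the measures $\rho_{X_j}$, $j\in J$, are mutually singular.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be the system given by $\lambda$ on $\prod_{j\in J}X_j$. Below, $f_j$ denotes a bounded function on $X_j$, and all indices lie in $J$. We claim that for every family $\fF$ and every $i$,
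\begin{equation}\label{eq-key}
\int(\E_{\fF}f_i)\prod_{j\ne i}f_j\,d\lambda=\int\prod_j\E_{\fF}f_j\,d\lambda.
\end{equation}
Indeed, $\E_{\fF}f_i$ is $P_{\fF}(Z)$-measurable, so we may replace $\prod_{j\ne i}f_j$ by its conditional expectation onto $P_{\fF}(Z)$. By Lemma \ref{lem-prod}(1), this can be computed in the factor $\prod_{j\ne i}X_j$. That factor is a direct product by the minimality of $J$. Now Lemma \ref{lem-prod}(2) gives \eqref{eq-key}.

(1) Let $\mathcal A_i$ be the $\sigma$-algebra on $X_i$ generated by all the functions $\E_\lambda(\prod_{j\ne i}f_j|X_i)$. It is invariant. It is nontrivial, since otherwise $X_i$ would be independent of the other coordinates and $Z$ would be a direct product. For a scheme $\bF$, we have $\mathcal A_i\subset P_{\bF}(X_i)$ if and only if replacing $f_i$ by $\E_{\{\bF\}}f_i$ never changes $\int\prod_jf_j\,d\lambda$. By \eqref{eq-key}, this is equivalent to
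$$\int\prod_jf_j\,d\lambda=\int\prod_j\E_{\{\bF\}}f_j\,d\lambda\quad\text{for all }(f_j)_{j\in J}.$$
This condition does not depend on $i$. It remains to take a representative $A_i$ of each $\mathcal A_i$.

(2) Proper subfamilies of the coordinates are independent and the whole family is not. So there are $f_j$ of mean zero with $\int\prod_jf_j\,d\lambda\ne0$. Take two indices, say $1$ and $2$, and put
$$\Theta(g_1,g_2)=\int g_1g_2\prod_{j\ne1,2}f_j\,d\lambda.$$
This is a nonzero bounded bilinear form on $L_0^2(X_1)\times L_0^2(X_2)$. By \eqref{eq-key},
\begin{equation}\label{eq-int}
\Theta(\Pi_{X_1}(E)g_1,g_2)=\Theta(g_1,\Pi_{X_2}(E)g_2)
\end{equation}
for $E=[0,t]$. Both sides are complex measures in $E$, so \eqref{eq-int} holds for all Borel sets. If $\rho_{X_1}\perp\rho_{X_2}$, there is an $E$ with $\Pi_{X_1}(E)=\mathrm{Id}$ and $\Pi_{X_2}(E)=0$. Then $\Theta=0$, a contradiction.
\end{proof}

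The disjointness theorem is an immediate consequence.

\begin{theorem}\label{thm-dis}
Let $(X_i)$ be a finite or countable family of MDS's. Suppose that each pair $i\ne j$ satisfies at least one of the following:
\begin{enumerate}
\item $\Dims(X_i)\cap\Dims(X_j)=\emptyset$;
\item $\lDims(X_i)\cap\lDims(X_j)=\emptyset$;
\item $\rho_{X_i}\perp\rho_{X_j}$.
\end{enumerate}
Then the product measure is the only joining of the family.
\end{theorem}

When the dimension sets do meet, their intersection is closed under increasing limits and so has a largest element. This number controls all joinings.

\begin{corollary}
Let $t$ be the largest element of $\Dims(X)\cap\Dims(Y)$. Then every joining $\lambda$ of $X$ and $Y$ is the relatively independent extension of its restriction to $P^t(X)\otimes P^t(Y)$.
\end{corollary}

\begin{proof}
For two systems, \eqref{eq-key} and \eqref{eq-int} hold for every joining, with $\Theta(f,g)=\int fg\,d\lambda$. Let $E=(t,1]\cap\Dims(X)$. By Proposition \ref{prop-nec}, $\Pi_X(E)=\Pi_X((t,1])$ and $\Pi_Y(E)=0$. Therefore
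$$\Theta(f,g)=\Theta(\E(f|P^t),g)=\Theta(\E(f|P^t),\E(g|P^t)),$$
which is the assertion.
\end{proof}

\begin{proposition}\label{prop-prod}
We have $\rho_{X\times Y}\sim\rho_X+\rho_Y$, and hence $\Dims(X\times Y)=\Dims(X)\cup\Dims(Y)$.
\end{proposition}

\begin{proof}
The space $L_0^2(X\times Y)$ is spanned by $f\otimes1$, $1\otimes g$ and $f\otimes g$, where $f,g$ have mean zero. By Lemma \ref{lem-prod}, the measures of the first two are $\rho_f$ and $\rho_g$, and $\rho_{f\otimes g}([0,t])=\rho_f([0,t])\rho_g([0,t])$. So $\rho_{f\otimes g}$ is the image of $\rho_f\times\rho_g$ under $(s,t)\mapsto\max(s,t)$. It is thus absolutely continuous with respect to $\rho_f+\rho_g$.
\end{proof}

\section{The existence of uniform Gaussian MDS's}

Let $\T=\mathbb R/\Z$ and $e_n(x)=e^{2\pi inx}$. For a finite measure $\sigma$ on $\T$ put $\hat\sigma(n)=\int e_n\,d\sigma$. The complex Gaussian system $G(\sigma)$ is generated by centered, circularly symmetric, jointly Gaussian variables $\xi(v)$, $v\in L^2(\sigma)$. Here $\xi$ is a linear isometry and $\xi(v)\circ T=\xi(e_1v)$.

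We use the following standard facts (see \cite{CFS}; the proofs in the real and complex cases are the same). Multiplying $\sigma$ by a positive constant does not change $G(\sigma)$. For a Borel set $K$ we have $G(\sigma)=G(\sigma|_K)\times G(\sigma|_{\T\setminus K})$. The system is weakly mixing if $\sigma$ has no atoms, and mixing of all orders if $\hat\sigma(n)\to0$. In the next two lemmas $\sigma$ is a probability measure.

\subsection{The upper bound}

Let $N_\sigma(n)$ be the least number of closed arcs of length $1/n$ which cover $\supp\sigma$.

\begin{lemma}\label{lem-up}
If $F_k\subset[0,n_k]$ and $N_\sigma(n_k)=o(|F_k|)$, then every set of $G(\sigma)$ is $\bF$-null.
\end{lemma}

\begin{proof}
The sets $A=\{\operatorname{Re}(c\,\xi(1))>a\}$, with $c\in\{1,i\}$ and $a\in\mathbb R$, generate the system. So it suffices to treat one of them. Choose integers $L_k\to\infty$ with $d_k:=L_kN_\sigma(n_k)=o(|F_k|)$. Divide $\supp\sigma$ into at most $d_k$ sets of diameter at most $1/(L_kn_k)$. For $n\in F_k$ there is a function $v_n$, constant on each of these sets, with $\|e_n-v_n\|\le2\pi/L_k$.

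Put $A_n=\{\operatorname{Re}(c\,\xi(v_n))>a\}$. Then $\mu(A_n\triangle T^{-n}A)\to0$ as $k\to\infty$, uniformly in $n\in F_k$. The $A_n$ are half-spaces for one Gaussian vector of real dimension at most $2d_k$. So the partition which they generate has at most $\sum_{j\le2d_k}\binom{|F_k|}{j}=e^{o(|F_k|)}$ atoms. Consequently
$$H(\alpha_A^{F_k})\le o(|F_k|)+\sum_{n\in F_k}H(T^{-n}\alpha_A|\alpha_{A_n})=o(|F_k|),$$
as required.
\end{proof}

\subsection{The lower bound}

A finite set $F$ is \emph{$K$-Bessel} if the Gram matrix of $(e_n)_{n\in F}$ in $L^2(\sigma)$ has norm at most $K$. Equivalently, $\sum_{n\in F}|\langle e_n,z\rangle|^2\le K\|z\|^2$ for all $z$. This property passes to subsets and translates.

\begin{lemma}\label{lem-low}
For every nontrivial set $A$ of $G(\sigma)$ there is $c(A)>0$ such that $H(\alpha_A^F)\ge c(A)|F|/K$ for all $K$-Bessel sets $F$.
\end{lemma}

\begin{proof}
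By approximation, there is a real function $f$ of mean zero with $\gamma:=\int_Af\,d\mu>0$ which is an $L$-Lipschitz function of $(\xi(e_j))_{|j|\le r}$, for some $L$ and $r$. Put $M=L^2(2r+1)$, and for $u\in\{0,1\}^F$ put $\Phi_u=\sum_{n\in F}u_n\,f\circ T^n$.

On the span of the $e_{n+j}$ with $n\in F$, $|j|\le r$, write $\xi(v)=\langle v,Z\rangle$ with a standard complex Gaussian vector $Z$. Changing $Z$ by $z$ changes $\Phi_u$ by at most
$$L\sum_{n\in F}\Big(\sum_{|j|\le r}|\langle e_{n+j},z\rangle|^2\Big)^{1/2}\le\sqrt{MK|F|}\,\|z\|.$$
Gaussian concentration \cite[Theorem 5.5]{BLM} gives $\log\int e^{s\Phi_u}d\mu\le s^2MK|F|/2$.

Let $C_u$ be the atom on which $(1_A\circ T^n)_{n\in F}=u$. If $\mu(C_u)>0$, Jensen's inequality gives
$$\frac{s}{\mu(C_u)}\int_{C_u}\Phi_u\,d\mu\le-\log\mu(C_u)+\frac{s^2MK|F|}2.$$
Multiplying by $\mu(C_u)$ and summing, we get $s\gamma|F|\le H(\alpha_A^F)+s^2MK|F|/2$. The choice $s=\gamma/(MK)$ proves the lemma with $c(A)=\gamma^2/(2M)$.
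\end{proof}

\subsection{The construction}

For $B\subset\N$ write $b(k)=|B\cap[1,k]|$. Let $\sigma_B$ be the law of $\sum_{k\in B}\epsilon_k2^{-k}$, where the $\epsilon_k$ are independent and uniform on $\{0,1\}$. Then $\sigma=\sigma_B$ satisfies
\begin{equation}\label{eq-reg}
N_\sigma(2^k)\le2^{b(k)},\qquad\sigma(I)\le3\cdot2^{-b(k)}\ \text{ for all arcs $I$ of length }2^{-k}.
\end{equation}
Let $\Lambda_B$ be the set of finite sums of distinct numbers $2^{k-1}$, $k\in B$, including $0$. Then $|\Lambda_B\cap[0,2^k)|=2^{b(k)}$. The difference of two distinct elements of $\Lambda_B$ is an odd multiple of $2^{k-1}$ for some $k\in B$. It is therefore a zero of $\hat\sigma_B(n)=\prod_{k\in B}\frac12(1+e_n(2^{-k}))$, as in the examples of Jorgensen and Pedersen \cite{JP}. So for every probability measure $\kappa$,
\begin{equation}\label{eq-orth}
(e_n)_{n\in\Lambda_B}\text{ is orthonormal in }L^2(\sigma_B*\kappa).
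\end{equation}

To obtain mixing we use a random Cantor measure of a familiar kind (compare \cite{LP}).

\begin{lemma}\label{lem-rand}
For every infinite $B\subset\N$ there is a probability measure $\nu_B$ which satisfies \eqref{eq-reg} and $|\hat\nu_B(n)|^2=O(k2^{-b(k)})$ for $2^k\le n<2^{k+1}$, $k\ge1$.
\end{lemma}

\begin{proof}
Start with Lebesgue measure on $[0,1]$. After step $j$ there are $2^{b(j)}$ dyadic intervals of length $2^{-j}$, each with mass $2^{-b(j)}$ spread uniformly. If $j+1\in B$, keep both halves of each interval. Otherwise move the mass of each interval to one of its halves, chosen by an independent fair coin. The measures converge weakly, and the limit $\nu_B$ satisfies \eqref{eq-reg}.

Fix $2^k\le n<2^{k+1}$ and toss the coins one at a time. The $n$-th Fourier coefficient is a martingale which starts at $0$. A coin for an interval of length $2^{-j}$ changes it by $O(2^{-b(j)-|j-k|})$. For $j\le k$ this follows by integrating $e_n$ over each half, and for $j>k$ from the Lipschitz bound for $e_n$. Since $|b(j)-b(k)|\le|j-k|$, the squares of these bounds add up to
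$$O\Big(\sum_j2^{-b(j)}4^{-|j-k|}\Big)=O(2^{-b(k)}).$$
By Azuma's inequality, the probability that $|\hat\nu_B(n)|^2>Ck2^{-b(k)}$ is $O(4^{-k})$ for a large constant $C$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{definition}
Let $\varphi:\N\to(0,\infty)$ be nondecreasing, unbounded and subadditive. A nontrivial MDS is \emph{$\varphi$-uniform} if:
\begin{enumerate}
\item there is one sequence $S$, with $|S\cap[1,n]|\asymp\varphi(n)$ as $n\to\infty$, which is entropy generating for every nontrivial set;
\item every set is $\bF$-null whenever $F_k\subset[0,n_k]$ and $\varphi(n_k)=o(|F_k|)$.
\end{enumerate}
\end{definition}

Here $\asymp$ means that the ratio stays between two positive constants. If $\varphi(n)=n^{\tau+o(1)}$, a $\varphi$-uniform system is $\tau$-u.d. If $\varphi(n)=o(n)$, it has entropy zero.

\begin{theorem}\label{thm-unif}
For every such $\varphi$ there is a weakly mixing $\varphi$-uniform Gaussian system. If $\varphi(n)/\log n\to\infty$, it can be chosen mixing of all orders.
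\end{theorem}

\begin{proof}
The function $b(k)=\lfloor\log_2(\varphi(2^k)/\varphi(1))\rfloor$ has increments $0$ or $1$. So it is the counting function of an infinite set $B$. The measure $\sigma_B$ has no atoms. For $G(\sigma_B)$, condition (2) follows from \eqref{eq-reg} and Lemma \ref{lem-up}. Condition (1) holds with $S=\Lambda_B\setminus\{0\}$, by \eqref{eq-orth} and Lemma \ref{lem-low}.

Now let $\varphi(n)/\log n\to\infty$. Then $G(\nu_B)$ is mixing of all orders, and satisfies (2) as before. Let $p=\sum_{0\le n<2^k}c_ne_n$. On a dyadic interval $I$ of length $2^{-k}$ we have $\max_I|p|^2\le2^k\int_I|p|^2dx+2\int_I|pp'|\,dx$. Summing over $I$ and using \eqref{eq-reg} gives
$$\int|p|^2\,d\nu_B\le C\,2^{k-b(k)}\sum|c_n|^2.$$
The Kashin--Tzafriri theorem \cite[Theorem 1.1]{T} says that from $N$ unit vectors whose Gram matrix has norm at most $R$, one can select at least $N/R$ whose Gram matrix has norm at most an absolute constant $K$. Hence there are $K$-Bessel sets $F_k\subset[2^k,2^{k+1})$ with $|F_k|=\lceil2^{b(k)}/C\rceil$.

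Let $S=\bigcup_{k\in B}F_k$. The sizes of its successive blocks grow geometrically. So $|S\cap[1,n]|\asymp\varphi(n)$, and every long initial segment of $S$ contains a whole block which makes up at least a fixed proportion of it. Lemma \ref{lem-low} now gives (1).
\end{proof}

\section{The existence of MDS's with given dimension sets}

Let $\nu$ be the measure given by Lemma \ref{lem-rand} for the set of cubes. Then $\hat\nu(n)\to0$, and for every $B$,
\begin{equation}\label{eq-cov}
N_{\sigma_B*\nu}(2^k)\le2^{b(k)+k^{1/3}+1}.
\end{equation}
If $B$ contains no squares, this is $o(2^k)$. In that case Lemma \ref{lem-up} shows that $G(\sigma)$ has entropy zero for every $\sigma$ carried by $\supp(\sigma_B*\nu)$.

For $t\in[0,1]$, let $B(t)$ be the set of nonsquares $k$ such that the fractional part of $k\sqrt2$ is less than $t$. These sets increase with $t$, and $B(t)$ has density $t$.

\begin{lemma}\label{lem-dep}
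Let $X=G(\sigma_B*\kappa)\times Y$, where $\kappa$ is a probability measure. If $A\subset X$ is not $Y$-measurable, there is $c>0$ with $H(\alpha_A^F)\ge c|F|$ for all finite $F\subset\Lambda_B$.
\end{lemma}

\begin{proof}
Otherwise there are nonempty $F_k\subset\Lambda_B$ with $H(\alpha_A^{F_k})/|F_k|\to0$. They form a scheme $\bF$, because $H(\alpha_A)>0$. By \eqref{eq-orth} and Lemma \ref{lem-low}, $P_{\bF}(G(\sigma_B*\kappa))$ is trivial. Then Lemma \ref{lem-prod}(2) makes $A$ measurable with respect to $Y$.
\end{proof}

\subsection{Dimension measures}

\begin{theorem}\label{thm-meas}
For every Borel probability measure $\rho$ on $[0,1]$ there is a Gaussian system $X$ of entropy zero, mixing of all orders, such that $\rho_X\sim\rho$ and $\underline D(A)=\overline D(A)$ for every set $A$.
\end{theorem}

\begin{proof}
Let $\sigma=\int\sigma_{B(s)}*\nu\,d\rho(s)$ and $X=G(\sigma)$. The compact sets $K_t=\supp(\sigma_{B(t)}*\nu)$ increase with $t$. Since $\sigma$ is carried by $K_1$ and $|\hat\sigma|\le|\hat\nu|$, the system has entropy zero and is mixing of all orders.

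The mass bound in \eqref{eq-reg} is preserved by convolution. Together with \eqref{eq-cov} it gives $(\sigma_{B(s)}*\nu)(K_t)\le2^{(t-s+o(1))k}$, so this mass is zero for $s>t$. Thus $\sigma(K_t)=\rho([0,t])$ and
$$\sigma|_{\T\setminus K_t}=\sigma_{B(t)}*\int_{(t,1]}\sigma_{B(s)\setminus B(t)}*\nu\,d\rho(s).$$

Let $\mathcal G_t$ be the $\sigma$-algebra of the factor $G(\sigma|_{K_t})$. If $\overline D(S)>t$, then \eqref{eq-cov} and Lemma \ref{lem-up} give a subsequence of the sets $S\cap[1,2^k]$ which is a null scheme for all of $\mathcal G_t$. So $\overline D(A)\le t$ for $A\in\mathcal G_t$. If $t>0$ and $A\notin\mathcal G_t$, then $\Lambda_{B(t)}\setminus\{0\}$ is entropy generating for $A$ by Lemma \ref{lem-dep}, so $\underline D(A)\ge t$. It follows that both dimensions of $A$ equal $\inf\{t:A\in\mathcal G_t\}$. In particular $P^t(X)=\bigcap_{s>t}\mathcal G_s$ for $t<1$.

The functions $g_v=\exp(2i\operatorname{Re}\xi(v))-e^{-\|v\|^2}$, with $v$ bounded, span a dense subspace of $L_0^2(X)$. By the independence of $\xi(v1_{\T\setminus K_t})$ from $\mathcal G_t$,
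$$\|\E(g_v|\mathcal G_t)\|^2=e^{-2\|v\|^2}\Big(\exp\Big(2\int_{K_t}|v|^2d\sigma\Big)-1\Big).$$
The value at $0$ and the increments of this function of $t$ are at most a constant times those of $\sigma(K_t)=\rho([0,t])$. So it is right continuous and equals $\rho_{g_v}([0,t])$, and $\rho_{g_v}\ll\rho$. For $v=1$ the reverse bound also holds, so $\rho\ll\rho_{g_1}$. Hence $\rho_X\sim\rho$.
\end{proof}

\begin{example}
Apply Theorem \ref{thm-meas} to Lebesgue measure and to a purely atomic measure whose atoms are the rationals in $(0,1]$. Both systems have upper and lower dimension set $(0,1]$. They are disjoint by Theorem \ref{thm-dis}(3).
\end{example}

\subsection{Dimension sets}

Let $(B_u)$ be a countable family of subsets of $\N$, with counting functions $b_u$, and let $X=\prod_uG(\sigma_{B_u}*\nu)$. For a nontrivial $A\subset X$, let $I(A)$ be the set of $u$ such that $A$ is not measurable with respect to the coordinates other than $u$. By independence and the reverse martingale theorem, $A$ is measurable with respect to the coordinates in $I(A)$. In particular $I(A)\ne\emptyset$.

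\begin{lemma}\label{lem-form}
With $J$ running over the nonempty finite subsets of $I(A)$,
$$\underline D(A)=\sup_J\ \liminf_{k\to\infty}\ \max_{u\in J}\frac{b_u(k)}k.$$
\end{lemma}

\begin{proof}
Call the right side $d$. Let $0<a<d$, and choose $J$ whose lower limit exceeds $a$. For each large $k$, choose $u\in J$ with $b_u(k)\ge ak$ and a set $F_k\subset2^k+(\Lambda_{B_u}\cap[0,2^k))$ of size $\lceil2^{ak}\rceil$. By Lemma \ref{lem-dep}, $H(\alpha_A^{F_k})\ge c|F_k|$ with $c>0$ independent of $k$. The blocks grow geometrically, so $\bigcup_kF_k$ is an entropy generating sequence of dimension $a$. Thus $\underline D(A)\ge d$.

Conversely, suppose $\underline D(S)>a>d$. Exhaust $I(A)$ by increasing finite sets $J_m$. Choose $k_m\to\infty$ with $b_u(k_m)\le ak_m$ for all $u\in J_m$, and put $F_m=S\cap[1,2^{k_m}]$. By \eqref{eq-cov} and Lemma \ref{lem-up}, this scheme is null for all sets in each coordinate $u\in I(A)$. So it is null for $A$, and $S$ is not entropy generating.
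\end{proof}

\begin{theorem}\label{thm-sets}
Let $D\subset[0,1]$ be nonempty.
\begin{enumerate}
\item $D=\Dims(X)$ for some MDS $X$ if and only if $D$ is closed under increasing limits.
\item $D=\lDims(X)$ for some MDS $X$ if and only if $D$ is analytic and has a largest element.
\end{enumerate}
In both cases $X$ can be chosen of entropy zero and mixing of all orders.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{prop-nec}. Let $Q$ consist of a countable dense subset of $D$ and the countably many points of $D$ which are isolated from the left. Every point of $D$ is then the limit of a nondecreasing sequence in $Q$.

(1) Let $\rho$ be a probability measure on $Q$ which charges each point of $Q$. Then $\supp^-\rho=D$, and Theorem \ref{thm-meas} applies.

(2) Let $M=\max D$, and let $g:\N^{\N}\to D$ be a continuous surjection. Let $\mathcal T$ be the set of nonempty finite words
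$$u=((q_1,n_1),\dots,(q_l,n_l)),\qquad q_j\in Q,\quad n_j\in\N,\quad q_1\le\dots\le q_l,$$
such that each $q_j$ is within $1/j$ of the image under $g$ of the cylinder $[n_1\cdots n_j]$. Put $q(u)=q_l$. Ordered by extension, $\mathcal T$ is a countable tree. Along an infinite branch, $q$ increases to $g(n_1,n_2,\dots)\in D$. Every point of $D$ arises in this way.

Let $w_2,w_4,w_6,\dots$ list each word of $\mathcal T$ infinitely often. Put $d_u(m)=q(u)$ if $m$ is even and $w_m$ extends or equals $u$. Put $d_u(m)=M$ otherwise. Define
$$B_u=\bigcup_{m\ge2}\Big(B(d_u(m))\cap\big((m-1)!,\,m!\big]\Big),\qquad X=\prod_{u\in\mathcal T}G(\sigma_{B_u}*\nu).$$
This system has entropy zero and is mixing of all orders.

Let $(m-1)!<k\le m!$ and $\theta=(m-1)!/k$. For fixed $u$, the function $d_u$ takes at most two values, and $(m-2)!=o(k)$. Therefore
$$b_u(k)/k=\theta\,d_u(m-1)+(1-\theta)\,d_u(m)+o(1).$$
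One of $m-1$ and $m$ is odd, and there $d_u$ does not depend on $u$. So for finite $J$, the same formula holds with $\max_{u\in J}b_u$ and $d_J=\max_{u\in J}d_u$ in place of $b_u$ and $d_u$. Since $\theta=1/m$ at $k=m!$, we obtain
$$\liminf_k\max_{u\in J}\frac{b_u(k)}k=\liminf_md_J(m)=
\begin{cases}\max_{u\in J}q(u)&\text{if $J$ is a chain,}\\ M&\text{otherwise.}\end{cases}$$

By Lemma \ref{lem-form}, $\underline D(A)=\sup_{u\in I(A)}q(u)$ if $I(A)$ is a chain, and $\underline D(A)=M$ otherwise. A chain is either finite or cofinal in an infinite branch, so all these values lie in $D$. Conversely, given $a\in D$, take a branch along which $q$ increases to $a$. The lower dimensions of the sets in the factor formed by the coordinates of this branch have supremum $a$. A representative of that factor has lower dimension $a$.
\end{proof}

In particular, a lower dimension set need not be Borel. We can now show that each of the three criteria of Theorem \ref{thm-dis} is optimal.

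\begin{corollary}\label{cor-sharp}
Suppose we are given two upper dimension sets which meet, or two lower dimension sets which meet, or two probability measures on $[0,1]$ which are not mutually singular. Then they are realized by two mixing systems of entropy zero with a nontrivial common factor.
\end{corollary}

\begin{proof}
For sets with a common point $t$, take the systems built in Theorem \ref{thm-sets} and multiply each by $G(\sigma_{B(t)}*\nu)$. This is the system of Theorem \ref{thm-meas} for $\rho=\delta_t$. In the upper case, the dimension sets are unchanged by Proposition \ref{prop-prod}. In the lower case, Lemma \ref{lem-form} shows that sets which depend on the new coordinate have lower dimension $t$ or $\max(t,a)$, with $a$ in the original set. So the lower dimension sets are unchanged.

For measures $\rho$ and $\rho'$, take the systems of Theorem \ref{thm-meas}. Multiply each by the system for the normalization of $\rho\wedge\rho'$, and apply Proposition \ref{prop-prod}.
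\end{proof}

\section{Disjoint MDS's with the same entropy generating sequences}

Irrational rotations show that the converse of Theorem \ref{thm-join}(1) is false in general. We prove that it is also false for u.d.\ systems of dimension one, which are weakly mixing by \cite[Lemma 3.10]{DHP}. For a measure $\mu$ on $\{0,1\}^{\Z}$, write $H_\mu(F)$ for the entropy of the coordinates in $F$.

\begin{theorem}\label{thm-conv}
For every $C>1$ there are shift-invariant measures $\mu,\mu'$ on $\{0,1\}^{\Z}$ which define disjoint $1$-u.d.\ systems and satisfy
\begin{equation}\label{eq-comp}
C^{-1}H_{\mu'}(F)\le H_\mu(F)\le CH_{\mu'}(F)\quad\text{for all finite }F\subset\Z.
\end{equation}
In particular their generators have the same null schemes and the same entropy generating sequences.
\end{theorem}

A measure is \emph{$g$-dependent} if sets of coordinates at distance greater than $g$ are independent, and \emph{finitely dependent} if this holds for some $g$. Let $\mathcal C$ be the set of pairs of finitely dependent invariant measures of positive entropy which satisfy \eqref{eq-comp} with some constant $C'\in[1,C)$. The main step is a random coding argument of the kind used in information theory (compare \cite{HV}).

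\begin{lemma}\label{lem-code}
Let $(\mu,\mu')\in\mathcal C$, let $f,f'$ be indicators of cylinders, and let $\delta>0$. Then $(\mu,\mu')$ is a weak limit of pairs $(\mu_N,\mu_N')\in\mathcal C$ all of whose joinings $\lambda$ satisfy $|\lambda(f\otimes f')-\mu(f)\mu'(f')|\le4\delta$.
\end{lemma}

\begin{proof}
Let both measures be $g$-dependent. Put $\ell=\lfloor N\log N\rfloor$ and $M=\lceil e^{\eta N}\rceil$, where $\eta>0$ is fixed below. All error terms are uniform in the sets $E$ and $F$.

\emph{Step 1: the code words.} Choose independently $x^1,\dots,x^M$ with law $\mu$ and $z^1,\dots,z^M$ with law $\mu'$. Let $\tilde\mu=\frac1M\sum_u\delta_{x^u}$. We claim that, with probability tending to one, the following hold, as do the analogues of (b) and (c) for $\mu'$.
\begin{enumerate}
\item[(a)] For all $u,u'$, all $0\le a,a'<\ell$ and all $\delta N\le t\le\ell$, the average $\frac1t\sum_{i<t}f(T^{a+i}x^u)f'(T^{a'+i}z^{u'})$ is within $\delta$ of $\mu(f)\mu'(f')$.
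\item[(b)] For $E\subset[0,\ell)$ with $|E|\le\sqrt N$, the marginals of $\tilde\mu$ and $\mu$ on $E$ are within $1/N$ in total variation.
\item[(c)] For $E\subset[0,\ell)$, $H_{\tilde\mu}(E)=\min\{H_\mu(E),\log M\}+O(|E|^{2/3})$.
\end{enumerate}

For (a), split each sum into residue classes of independent terms and apply Hoeffding's inequality. For large $N$, each average fails with probability at most $e^{-cN}$, where $c>0$ does not depend on $\eta$. There are at most $M^2\ell^3$ averages, so $\eta=c/3$ suffices. In (b), the expected distance is at most $(2^{|E|}/M)^{1/2}$ and there are $e^{o(N)}$ sets $E$. So Markov's inequality applies.

For (c), let $E\ne\emptyset$, and let $\iota_E(x)$ be minus the logarithm of the $\mu$-probability of the word $x|_E$. List $E$ in increasing order. Alternately keep $L=\lceil|E|^{1/3}\rceil$ elements and discard $g$, and call the kept set $E'$. Then $\iota_E-\iota_{E'}$ is nonnegative with mean $O(|E|/L)$. Also $\iota_{E'}$ is a sum of $O(|E|/L)$ independent terms with second moments $O(L^2)$. Hence
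$$\int|\iota_E-H_\mu(E)|\,d\mu=O(|E|^{2/3}).$$
By concavity, $\E H_{\tilde\mu}(E)\le\min\{H_\mu(E),\log M\}$. By symmetry, $\E H_{\tilde\mu}(E)=-\E\log\tilde\mu(x^1|_E)$. Jensen's inequality, conditionally on $x^1$, gives
$$\E H_{\tilde\mu}(E)\ge-\int\log(M^{-1}+e^{-\iota_E})\,d\mu\ge\int\min\{\iota_E,\log M\}\,d\mu-\log2.$$
So (c) holds for the expectation. Changing one word changes $H_{\tilde\mu}(E)$ by $O(M^{-1}\log M)$. By the bounded differences inequality \cite[Theorem 6.2]{BLM}, a deviation greater than $1$ has probability at most $2\exp(-c'M/\log^2M)$. There are only $2^\ell$ sets $E$, so (c) follows. Fix words with all these properties.

\emph{Step 2: the processes.} Mark each integer independently with probability $1/N$. Give each marker $m$ an independent uniform label $u_m\in\{1,\dots,M\}$. Its \emph{block} is $I_m=[m,\min\{m^+,m+\ell\})$, where $m^+$ is the next marker. Put $y_n=x^{u_m}_{n-m}$ for $n\in I_m$, and $y_n=0$ outside the blocks. The law $\mu_N$ of $y$ is invariant and $\ell$-dependent. Define $\mu_N'$ in the same way from the words $z^u$. A given integer lies outside the blocks with probability $(1-1/N)^\ell=O(1/N)$.

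Let $\lambda$ be a joining of $\mu_N$ and $\mu'_N$. For $\lambda$-almost every $(y,y')$, both sequences have block decompositions with markers of density $1/N$ and uncovered positions of density $O(1/N)$. The intersection of a block of $y$ with a block of $y'$ begins at a marker of one of them. So the intersections shorter than $\delta N$ cover a set of upper density at most $2\delta$. On the others (a) applies, up to a bounded number of terms at the ends. By the ergodic theorem, $|\lambda(f\otimes f')-\mu(f)\mu'(f')|\le3\delta+o(1)$.

\emph{Step 3: the entropies.} First let $|F|\le\sqrt N$. With probability $1-o(1)$, every point of $F$ lies in a block and at distance greater than $g$ from all markers. For such markers, the sets $F\cap I_m$ are independent both under $\mu$ and under the conditional law of $y$. By (b), the marginals of $\mu_N$ and $\mu$ on $F$ are therefore within $o(1)$ in total variation. Thus $\mu_N\to\mu$ weakly. By Fano's inequality,
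\begin{equation}\label{eq-psi}
H_{\mu_N}(F)=\Psi_\mu(F)+o(|F|),
\end{equation}
where in this case $\Psi_\mu(F)=H_\mu(F)$.

Next let $|F|>\sqrt N$, with $F$ inside an interval of length $\ell\log N$. The markers which affect $y|_F$ lie in an interval of length $O(N\log^2N)$. Their expected number is $O(\log^2N)$, and the entropy of their positions is $O(\log^3N)=o(|F|)$. Condition on these positions and apply (c) in each block. By H\"older's inequality, the errors add up to $O(|F|^{2/3}\log N)=o(|F|)$ in expectation. This gives \eqref{eq-psi} with
$$\Psi_\mu(F)=\E\sum_m\min\{H_\mu(F\cap I_m),\log M\}.$$

In both cases $\Psi_\mu(F)/\Psi_{\mu'}(F)$ lies in $[1/C',C']$. Moreover, each integer lies in a block of length at most $2N$ with probability at least $1/3$. So in both cases
$$\Psi_\mu(F)\ge\tfrac13\min\{h_\mu(T),\eta/2\}\,|F|,$$
and similarly for $\mu'$.

Finally let $F$ be arbitrary, and put $K=\lfloor\log N\rfloor$. Divide $\Z$ into intervals of length $\ell$ and delete every $K$-th one, choosing the residue so that at most $|F|/K$ points of $F$ are lost. The remaining pieces of $F$ are independent under both $\mu_N$ and $\mu'_N$, and \eqref{eq-psi} applies to each piece. Summing, we see that for large $N$ both measures have positive entropy and satisfy \eqref{eq-comp} with constant $C'+o(1)$. Hence $(\mu_N,\mu_N')\in\mathcal C$.
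\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conv}]
We use a category argument, as in del Junco \cite{dJ}. The weak closure $\overline{\mathcal C}$ is a nonempty compact metrizable space, and \eqref{eq-comp} holds on it. For cylinder indicators $f,f'$ and $r\in\N$, consider the pairs all of whose joinings satisfy $|\lambda(f\otimes f')-\mu(f)\mu'(f')|<1/r$. They form an open set by compactness, and this set is dense in $\overline{\mathcal C}$ by Lemma \ref{lem-code}.

Let $\beta_r$ be the partition by the coordinates in $[-r,r]$. Consider also the pairs for which there are $g\ge2$ and $L>g^r$ such that, for $F_r=\{g,2g,\dots,Lg\}$ and for both measures,
\begin{equation}\label{eq-ind}
H(\beta_r^{F_r})>|F_r|\,\big(H(\beta_r)-1/r\big).
\end{equation}
They form an open set which contains $\mathcal C$. By Baire's theorem, some pair $(\mu,\mu')\in\overline{\mathcal C}$ with nondegenerate one-coordinate marginals lies in all the open sets of both kinds. The two systems are nontrivial and disjoint.

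Let $A$ be a nontrivial set in either system. Inequality \eqref{eq-ind} passes to any partition $\alpha$ coarser than $\beta_r$, because $H(\beta_r^F)\le H(\alpha^F)+|F|H(\beta_r|\alpha)$. Approximating $A$ by $\beta_r$-measurable sets and using \eqref{eq-lip}, we get $H(\alpha_A^{F_r})/|F_r|\to H(\alpha_A)>0$. Also $F_r\subset[1,|F_r|^{1+1/r}]$.

For $0<t<1$, let $S$ be the union of $\{\lfloor n^{1/t}\rfloor:n\in\N\}$ and a sufficiently sparse subsequence of the sets $F_r$. Then $\underline D(S)\ge t$, and $|S\cap[1,\max F_r]|=(1+o(1))|F_r|$ along the subsequence. So $S$ is a positive entropy sequence of $A$. By \eqref{eq-dhp}, $\overline D(A)=1$.
\end{proof}

\end{document}
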